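\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{1,1}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
\newcommand{\Xtw}{\scr X^{\mathrm{tw}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}

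\title[Katz-Mazur models via twisted stable maps]{Katz-Mazur models via twisted stable maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niles proved that Drinfeld level structures on Picard schemes of genus one twisted curves describe the closures of $\scr Y_1(N)$ and $\scr Y(N)$ in stacks of twisted stable maps, over any base, and that these closures are the compactified Katz-Mazur models. We give a short proof of both theorems, treating both level structures and all characteristics together. No valuative criterion is used. Closedness follows directly from the description of torsors by line bundles. Density, representability and regularity at the cusps all follow from one elementary lemma on extensions of a cyclic group by $\Gm$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The twisted stable maps of Abramovich and Vistoli \cite{AV} compactify moduli of curves carrying a torsor under a finite group, by allowing the nodes of the curve to acquire stabilizers. Abramovich, Corti and Vistoli \cite{ACV} applied them to level structures in characteristics prime to the level. The extension to tame Artin stacks by Abramovich, Olsson and Vistoli \cite{AOV} makes the targets $\cB\mu_N$ and $\cB\mu_N^2$ available over $\Z$. The resulting rigidified stacks of maps contain the stacks $\scr Y_1(N)$ and $\scr Y(N)$ of elliptic curves with Drinfeld level structure \cite{KM}, and Niles \cite{N1} determined their closures.

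Our aim is to give a simpler proof of his two main theorems. Throughout, we fix $N\geq 1$ and $r\in\{1,2\}$, and put
\[
A=(\Z/(N))^r,\qquad G=\Hom(A,\Gm)=\mu_N^r .
\]
A \textit{level structure} will mean a $[\Gamma_1(N)]$-structure if $r=1$ and a $[\Gamma(N)]$-structure if $r=2$. We write $\scr Y_A$, $\scr X_A$ and $\Xtw_A$ for the stacks of level structures on, respectively, elliptic curves, generalized elliptic curves, and $1$-marked genus $1$ twisted stable curves with non-stacky marking. Thus $\Xtw_A$ is the stack called $\Xtw_1(N)$ or $\Xtw(N)$ in \cite{N1}. The definitions are recalled in \S\ref{review} and \S\ref{twisted}.

\begin{theorem}[{\cite[Thm.~1.1 and \S5]{N1}}]\label{firstclosure}
Over every base scheme $S$, the natural morphism $\Xtw_A\to\Kbar_{1,1}(\cB G)$ is a closed immersion, and $\scr Y_A$ is open and dense in $\Xtw_A$.
\end{theorem}

This is proved below as Theorem \ref{closure}. The proof in \cite{N1} checks the valuative criterion for $\Xtw_A$, distinguishing cases according to the reduction of the curve, the characteristics of the valuation ring, and the level. It uses the properness of $\scr X_A$, minimal regular models, the Weil pairing on generalized elliptic curves and relative coarse spaces, and it obtains density from a construction with Tate curves.

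We need none of these. A level structure is subject to two conditions. The first, that its divisor meet every component of the Picard scheme, is exactly the representability of the corresponding map to $\cB G$, so it holds for all twisted stable maps. The second, that its divisor be an $N$-torsion subgroup, is closed. This already gives the closed immersion. For density we observe (Lemma \ref{key}) that the level structures on an extension of $\Z/(d)$ by $\Gm$ form a disjoint union of $\mu_d$-torsors over cyclotomic extensions of the base. In particular they are flat over the base, and so $\Xtw_A$ is flat over $\Mbar$ at the cusps.

\begin{theorem}[{\cite[Thm.~1.2]{N1}}]\label{firstcomparison}
Over $\Spec(\Z)$, the identity of $\scr Y_A$ extends uniquely to an isomorphism $\Xtw_A\cong\scr X_A$ of stacks over $\Mbar$.
\end{theorem}

This is Theorem \ref{comparison}, and it rests on the same lemma. The structure group $\mu_d$ of those torsors is also the group of automorphisms of a singular twisted curve over its coarse space. When we divide by these automorphisms only the cyclotomic rings remain. The cusps therefore form a regular Cartier divisor, which makes $\Xtw_A$ regular along it. As in \cite{N1}, we then identify both stacks with the normalization of $\Mbar$ in $\scr Y_A$.

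The results that we quote are stated in \S\ref{review} and \S\ref{twisted}; none is taken from \cite{N1}. One of them, Olsson's description of the stack of twisted curves, is not invoked directly in \cite{N1}, though it underlies the construction of $\cK_{g,n}$ in \cite{AOV}. It does not involve level structures. The properness theorem of \cite{AOV} and the regularity theorems of Katz-Mazur and Conrad, all of which \cite{N1} also uses, enter only in the proof of Theorem \ref{firstcomparison}.

The ingredients of the argument have several precedents. Reducing a Drinfeld condition on an extension to one on the identity component is an idea of Katz and Mazur \cite[\S1.11]{KM}, applied to generalized elliptic curves by Conrad \cite{C}. \v{C}esnavi\v{c}ius \cite{Ces} reproved Conrad's theorems by first showing flatness over a stack of generalized elliptic curves without level structure, using congruences with elliptic curves; Proposition \ref{flat} is the analogous step here. Automorphisms of a twisted curve over its coarse space were determined in \cite[7.1.1]{ACV}. Their effect on line bundles is familiar from the theory of spin and level curves \cite{Ch,CF}, and Niles uses it in \cite[\S6]{N1} to prove representability. His sequel \cite{N2} states the description of Proposition \ref{ample}, quotes the two theorems above from \cite{N1}, and interprets the isomorphism $\Xtw_A\to\scr X_A$ in terms of moduli. We do not revisit such interpretations, nor the study of reductions modulo $p$ in \cite{N1}.

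\section{Review of Drinfeld level structures}\label{review}

All moduli stacks are taken over $\Z$ unless another base $S$ is named. Their versions over $S$ are obtained by base change.

\subsection*{Level structures on one-dimensional group schemes}

\begin{definition}\label{level}
Let $J\to T$ be a smooth, separated, finitely presented commutative group scheme of relative dimension $1$. A homomorphism $\phi:A\to J(T)$ determines a relative effective Cartier divisor
\[
D_\phi=\sum_{a\in A}[\phi(a)],
\]
finite locally free of rank $|A|$ over $T$. We call $\phi$:
\begin{itemize}
\item \textit{Drinfeld} if $D_\phi$ is a subgroup scheme of $J$ killed by $N$;
\item \textit{ample} if $D_\phi$ meets all irreducible components of all geometric fibers of $J$.
\end{itemize}
A \textit{level structure} on $J$ is an ample Drinfeld homomorphism.
\end{definition}

For $r=1$ the words ``killed by $N$'' may be omitted, since a finite locally free commutative group scheme is killed by its rank \cite[1.4.2]{KM}.

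We use two elementary facts from the first chapter of \cite{KM}. Write $\Phi_e$ for the $e^{\mathrm{th}}$ cyclotomic polynomial and $\Z[\zeta_e]=\Z[x]/(\Phi_e)$.

\begin{proposition}[{\cite[1.3.7]{KM}}]\label{kmclosed}
Let $J/T$ be as above, and let $D\subset J$ be a relative effective Cartier divisor, finite over $T$. The condition that $D$ be a subgroup scheme is represented by a closed subscheme of $T$.
\end{proposition}

The condition $D\subset J[N]$ is also closed: it is the vanishing of the equations of $J[N]$ in the finite locally free $\cO_T$-module $\cO_D$. Hence being Drinfeld is a closed condition on $\phi$.

\begin{proposition}[{\cite[\S1.12, especially 1.12.9]{KM}}]\label{kmcyclotomic}
Over any scheme $T$, the only finite locally free subgroup scheme of $\Gm$ of rank $e$ is $\mu_e$. A section $\xi\in\mu_e(T)$ satisfies $\sum_{i\in\Z/(e)}[\xi^i]=\mu_e$ if and only if $\Phi_e(\xi)=0$.
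\end{proposition}

\subsection*{The classical moduli stacks}

The stack $\scr X_A$ classifies generalized elliptic curves $E$, in the sense of \cite[II.1.12]{DR}, with a level structure on $E^{\mathrm{sm}}$. Contracting the components of the fibers that miss the origin gives a morphism $\scr X_A\to\Mbar$, and $\scr Y_A$ is the preimage of $\mathcal{M}_{1,1}$. The following theorem is needed only in \S\ref{compare}.

\begin{theorem}\label{classical}
\textup{(a) (\cite[5.1.1]{KM})} $\scr Y_A$ is regular, and is finite and flat over $\mathcal{M}_{1,1}$.

\textup{(b) (\cite[4.1.1, 4.1.5]{C}; see also \cite{Ces})} $\scr X_A$ is regular, and is finite and flat over $\Mbar$.
\end{theorem}

Finite morphisms are understood to be representable. Recall that a morphism between the stacks considered here is representable if and only if it induces monomorphisms on the automorphism group schemes of geometric points \cite[\S2.2]{C}.

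Let $\infty\subset\Mbar$ be the locus of singular curves, a relative effective Cartier divisor over $\Z$. The standard $1$-gon $C_1=\mathbb{P}^1/(0\sim\infty)$, marked at $1$, defines an \'etale double cover $\Spec(\Z)\to\infty$ \cite[II.1.10, II.1.15]{DR}.

\section{Generalities on twisted curves of genus one}\label{twisted}

\subsection*{Twisted elliptic curves}

\begin{definition}
A \textit{twisted elliptic curve} over $T$ is a $1$-marked twisted curve $\cC/T$, in the sense of \cite[2.1]{AOV}, whose marking is non-stacky and whose coarse space is an object of $\Mbar(T)$. We write $\fM$ for the stack of twisted elliptic curves.

A singular geometric fiber of $\cC$ has exactly one node. Its stabilizer is $\mu_d$ for some $d\geq1$, called the \textit{index}, and all other points have trivial stabilizer. We write $\fM_d\subset\fM$ for the open substack on which all singular fibers have index $d$. These substacks cover $\fM$.
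\end{definition}

\begin{theorem}[{Olsson, \cite[Thm.~A.5]{AOV}, extending \cite{O}}]\label{olsson}
Passage to the coarse space identifies $\fM_d$ with the $d^{\mathrm{th}}$ root stack of $\Mbar$ along $\infty$. Thus, if $\Spec(R)\to\Mbar$ is \'etale and $q\in R$ is an equation for $\infty$, then
\[
\fM_d\times_{\Mbar}\Spec(R)\cong\big[\Spec\big(R[t]/(t^d-q)\big)\big/\mu_d\big],
\]
with $\mu_d$ acting by multiplication on $t$.
\end{theorem}

The cited theorem is phrased logarithmically: twisted curves with a given coarse space and non-stacky markings are equivalent to simple extensions of the canonical log structure on the base. Here that log structure is pulled back from the one defined by $\infty$, and a simple extension of index $d$ is a $d^{\mathrm{th}}$ root of $\cO(\infty)$ together with its canonical section.

We draw two consequences. First, $\fM$ is algebraic, and is flat and locally of finite type over $\Mbar$. Second, the equation $t=0$ defines an effective Cartier divisor $\Delta_d\subset\fM_d$, whose points are the singular curves, and $\Delta_d\to\infty$ is a $\mu_d$-gerbe.

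\subsection*{Picard schemes and automorphisms of stacky $1$-gons}

For a twisted elliptic curve $\cC/T$, let $\Pic^0_{\cC/T}$ be the part of the relative Picard functor that classifies line bundles of fiberwise degree $0$. By \cite[2.7--2.12]{AOV} it is a smooth group scheme, an extension of a quasi-finite \'etale group scheme by the generalized Jacobian of the coarse space. We compute it for singular curves using the infinite chain that appears in the construction of the Tate curve \cite[VII]{DR}.

\begin{example}\label{standard}
Let $\widetilde E$ be the scheme over $\Z$ obtained from copies of $\mathbb{P}^1$ indexed by $i\in\Z$ by identifying $(0,i)$ with $(\infty,i+1)$ for every $i$. The group scheme $\Gamma=\mu_d\times\Z$ acts on it by
\[
(\eta,n)\cdot(z,i)=(\eta z,i+n).
\]
The quotient $\cC_d=[\widetilde E/\Gamma]=[C_1/\mu_d]$, marked at the image of $(1,0)$, is a twisted elliptic curve of index $d$. Its coarse space is $C_1$, via $(z,i)\mapsto z^d$.

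For a section $\zeta$ of $\mu_d$, the automorphisms
\[
(z,i)\mapsto(\zeta^iz,i)\ \text{ of }\widetilde E,\qquad
(\eta,n)\mapsto(\zeta^n\eta,n)\ \text{ of }\Gamma
\]
are compatible with the action. They define an automorphism $\alpha_\zeta$ of the marked curve $\cC_d$ which induces the identity on $C_1$, and $\zeta\mapsto\alpha_\zeta$ is a homomorphism.
\end{example}

\begin{lemma}\label{picard}
\textup{(a)} There is an isomorphism $\Pic^0_{\cC_d/\Z}\cong\Gm\times\Z/(d)$ under which the stabilizer $\mu_d$ of the node acts with weight $j$ on the line bundle of class $(u,j)$, and
\[
\alpha_\zeta^*(u,j)=(\zeta^ju,j).
\]

\textup{(b)} The curve $\cC_d$ and the automorphisms $\alpha_\zeta$ define an isomorphism $\cB\mu_d\cong\Delta_d\times_\infty\Spec(\Z)$. In particular, every singular twisted elliptic curve over an algebraically closed field is a base change of some $\cC_d$.

\textup{(c)} For every twisted elliptic curve $\cC/T$, the group scheme $\Pic^0_{\cC/T}$ is separated over $T$.
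\end{lemma}

\begin{proof}
(a) Let $T$ be a scheme and $p:\widetilde E_T\to T$ the projection. A line bundle of fiberwise degree $0$ on $\cC_{d,T}$ is a $\Gamma$-linearized line bundle on $\widetilde E_T$ of degree $0$ on each copy of $\mathbb{P}^1$. On each copy it is pulled back from $T$. Since the chain has no cycles, it is therefore of the form $p^*M$. Since $p_*\cO=\cO$ universally, a linearization of $p^*M$ is the same as an action of $\Gamma_T$ on $M$, that is, a character of $\Gamma_T$. Hence
\[
\Pic^0_{\cC_d/\Z}=\Hom(\Gamma,\Gm)=\Gm\times\Z/(d),
\]
where $(u,j)$ is the character $(\eta,n)\mapsto\eta^ju^n$. Both assertions can be read off from this formula.

(b) As $\Z$ is reduced, the morphism $\Spec(\Z)\to\fM_d$ defined by $\cC_d$ factors through $\Delta_d$. So $\cC_d$ is a section of the $\mu_d$-gerbe $\Delta_d\times_\infty\Spec(\Z)$, and this gerbe is the classifying stack of the automorphism group scheme of the section. The homomorphism $\zeta\mapsto\alpha_\zeta$ into that group scheme is a monomorphism, by (a) with $j=1$. Its source and target are both isomorphic to $\mu_d$, so it is an isomorphism.

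(c) The zero section is an immersion, so we must show that its image is closed. On a geometric fiber, a line bundle $\cL$ of degree $0$ is trivial if and only if $H^0(\cL)\neq0$. Indeed, this is standard for smooth fibers, and on $\cC_d$ the sections of $\cL$ are the $\Gamma$-invariants of the character found in (a). Now apply semicontinuity to the pushforward of a universal line bundle to the coarse curve. By tameness, this pushforward is flat over the base and its formation commutes with base change.
\end{proof}

By (c), Definition \ref{level} applies to $\Pic^0_{\cC/T}$.

\begin{definition}
$\Xtw_A$ is the stack of pairs $(\cC,\phi)$, where $\cC/T$ is a twisted elliptic curve and $\phi$ is a level structure on $\Pic^0_{\cC/T}$. The isomorphism $E\cong\Pic^0_{E/T}$, $P\mapsto\cO([P]-[0])$, for an elliptic curve $E$ identifies $\scr Y_A$ with the open substack on which $\cC$ is smooth.
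\end{definition}

\subsection*{Relationship to twisted stable maps}

The stack $\cK_{1,1}(\cB G)$ classifies representable morphisms to $\cB G$ from $1$-marked twisted curves with coarse space in $\Mbar$. Each of its objects has $G$ as a central subgroup of its automorphism group, and $\Kbar_{1,1}(\cB G)$ denotes the rigidification along $G$.

\begin{theorem}[{\cite[4.2, 4.3]{AOV}}]\label{aov}
$\cK_{1,1}(\cB G)$ is an algebraic stack, locally of finite presentation over $\Z$. It is proper and quasi-finite over $\Mbar$.
\end{theorem}

The same holds for $\Kbar_{1,1}(\cB G)$, because $\cK_{1,1}(\cB G)$ is a gerbe over it banded by the finite flat group scheme $G$. The order of the stabilizer at the marking is locally constant in families, so the maps with non-stacky marking form an open and closed substack $\Kbar'_{1,1}(\cB G)$.

\begin{proposition}\label{ample}
$\Kbar'_{1,1}(\cB G)$ is the stack of pairs $(\cC,\phi)$, where $\cC/T$ is a twisted elliptic curve and $\phi:A\to\Pic^0_{\cC/T}(T)$ is an ample homomorphism.
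\end{proposition}

\begin{proof}
Let $f:\cC\to T$ be a twisted elliptic curve. Since $f_*\cO_\cC=\cO_T$ universally \cite[2.6]{AOV}, the Kummer sequence in the fppf topology gives
\[
f_*G=G,\qquad \mathbf{R}^1f_*G=\Hom(A,\Pic_{\cC/T})=\Hom(A,\Pic^0_{\cC/T})
\]
(cf.\ \cite[5.7]{AOV}). So the stack of all morphisms $\cC\to\cB G$ is a $G$-gerbe over $\Hom(A,\Pic^0_{\cC/T})$, and the latter is its rigidification. The homomorphism $\phi$ attached to a morphism sends a character $a\in A$ of $G$ to the pullback of the corresponding line bundle on $\cB G$.

It remains to determine when $\cC\to\cB G$ is representable. The only points with nontrivial stabilizer are the nodes of geometric fibers. Consider a fiber of index $d$. By Lemma \ref{picard}, the homomorphism of stabilizers $\mu_d\to G$ at its node is Cartier dual to the composite
\[
A\xrightarrow{\ \phi\ }\Gm\times\Z/(d)\longrightarrow\Z/(d).
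\]
It is a monomorphism exactly when this composite is surjective, which is to say that $\phi$ is ample on that fiber.
\end{proof}

\section{Level structures in $\Kbar_{1,1}(\cB G)$}

\subsection*{Level structures on extensions of $\Z/(d)$ by $\Gm$}

For $d\geq1$, let $\Sigma_d$ be the set of surjections $\chi:A\to\Z/(d)$ with cyclic kernel. It is empty unless $d\mid N$.

\begin{lemma}\label{key}
Let $T$ be a scheme, and let
\[
1\longrightarrow\Gm\longrightarrow J\stackrel{w}{\longrightarrow}\Z/(d)\longrightarrow0
\]
be an extension of commutative group schemes over $T$, with $J$ written multiplicatively. The functor of level structures on $J$ is represented by a scheme $\coprod_{\chi\in\Sigma_d}H_\chi$, where $H_\chi$ is the locus $w\circ\phi=\chi$. The action of $\mu_d$ given by
\[
(\zeta\cdot\phi)(a)=\zeta^{\chi(a)}\phi(a)
\]
makes $H_\chi$ a $\mu_d$-torsor over $T\otimes\Z[\zeta_e]$, where $e=|A|/d$. In particular $H_\chi$ is flat over $T$.
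\end{lemma}

\begin{proof}
For a homomorphism $\phi$ over a $T$-scheme, $\chi=w\circ\phi$ is locally constant, and $\phi$ is ample if and only if $\chi$ is surjective. Fix a surjection $\chi$, and let $B$ be its kernel, which has order $e$. Put
\[
D_0=\sum_{b\in B}[\phi(b)]\subset\Gm .
\]
For every $a\in A$, the part of $D_\phi$ in the open and closed subscheme $w^{-1}(\chi(a))$ is the translate $\phi(a)D_0$. Since $\phi$ is a homomorphism and $N$ kills $A$, it follows that $D_\phi$ is a subgroup killed by $N$ if and only if $D_0$ is. By Proposition \ref{kmcyclotomic}, this means that $D_0=\mu_e$ and $e\mid N$.

Now $e\mid N$ if and only if $B$ is cyclic. One direction holds because $N$ kills $B$. The other is trivial for $r=1$. For $r=2$, the relations $de=N^2$, $d\mid N$ and $e\mid N$ force $d=N$; then $\chi$ splits and $B\cong\Z/(N)$. So only the $\chi\in\Sigma_d$ occur. For such a $\chi$, choose a generator of $B$. By Proposition \ref{kmcyclotomic}, evaluation at this generator identifies the functor of homomorphisms $\psi:B\to\Gm$ satisfying $\sum_b[\psi(b)]=\mu_e$ with $T\otimes\Z[\zeta_e]$.

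Finally, choose $a\in A$ with $\chi(a)=1$. To extend $\psi$ to a homomorphism $\phi$ with $w\circ\phi=\chi$ is to give a section $P=\phi(a)$ of $w^{-1}(1)$ with
\[
P^d=\psi(da).
\]
As $w^{-1}(1)$ is a $\Gm$-torsor, the solutions form a $\mu_d$-torsor under $P\mapsto\zeta P$. This is the action in the statement.
\end{proof}

\subsection*{The closure of $\scr Y_A$}

\begin{proposition}\label{flat}
The natural morphism $\Xtw_A\to\Kbar_{1,1}(\cB G)$ is a closed immersion. The morphisms $\Xtw_A\to\fM$ and $\Xtw_A\to\Mbar$ are flat at all points lying over $\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{ample}, $\Xtw_A$ is the locus in $\Kbar'_{1,1}(\cB G)$ where $\phi$ is Drinfeld. This is a closed substack, by Proposition \ref{kmclosed} and the comment following it. In particular $\Xtw_A$ is algebraic and locally of finite type over $\Z$.

Since $\fM\to\Mbar$ is flat, it suffices to prove flatness over $\fM$. By the local criterion for flatness, it is enough to show that $\Xtw_A\times_{\fM}\Spec(R)$ is flat over $R$ whenever $R$ is an Artin local ring and $\cC\in\fM(R)$ has singular closed fiber. After a faithfully flat local extension of $R$, we may assume that the residue field is algebraically closed. By Lemma \ref{picard}, the smooth group scheme $J=\Pic^0_{\cC/R}$ then has closed fiber $\Gm\times\Z/(d)$ for some $d$. Its identity component is a flat infinitesimal deformation of $\Gm$, and so is $\Gm$ by the rigidity of tori \cite[Exp.~X, \S2]{SGA3}. Thus $J$ is an extension of $\Z/(d)$ by $\Gm$. The fiber product in question is the functor of level structures on $J$, which is flat over $R$ by Lemma \ref{key}.
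\end{proof}

\begin{theorem}[Restatement of \ref{firstclosure}]\label{closure}
Over every base scheme $S$, the natural morphism $\Xtw_A\to\Kbar_{1,1}(\cB G)$ is a closed immersion, and $\scr Y_A$ is open and dense in $\Xtw_A$.
\end{theorem}

\begin{proof}
The assertions of Proposition \ref{flat} are preserved by base change to $S$. This gives the closed immersion. It also shows that the effective Cartier divisor $\infty\times S$ of $\Mbar\times S$ pulls back to an effective Cartier divisor on $\Xtw_A\times S$. Its complement $\scr Y_A\times S$ is therefore open and dense, and even schematically dense.
\end{proof}

\section{Comparison with moduli of generalized elliptic curves}\label{compare}

\begin{theorem}[Restatement of \ref{firstcomparison}]\label{comparison}
Over $\Spec(\Z)$, the identity of $\scr Y_A$ extends uniquely to an isomorphism $\Xtw_A\cong\scr X_A$ of stacks over $\Mbar$.
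\end{theorem}

We begin by computing the cusps. Let $\scr Z\subset\Xtw_A$ be the preimage of the effective Cartier divisor $\coprod_d\Delta_d\subset\fM$. By Proposition \ref{flat}, $\scr Z$ is an effective Cartier divisor. Its complement is $\scr Y_A$.

\begin{proposition}\label{cusps}
There is an isomorphism
\[
\scr Z\times_\infty\Spec(\Z)\cong\coprod_{d\mid N}\ \coprod_{\chi\in\Sigma_d}\Spec\big(\Z[\zeta_{|A|/d}]\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{picard}(b), the part of the left side lying over $\Delta_d$ is the stack quotient of the scheme of level structures on $\Pic^0_{\cC_d/\Z}$ by $\mu_d$, acting through the $\alpha_\zeta$. By Lemma \ref{key}, this scheme is $\coprod_{\chi\in\Sigma_d}H_\chi$. By Lemma \ref{picard}(a), for $\phi$ in $H_\chi$ we have
\[
\alpha_\zeta^*\phi(a)=\zeta^{\chi(a)}\phi(a).
\]
This is the action of Lemma \ref{key}, so $[H_\chi/\mu_d]=\Spec(\Z[\zeta_{|A|/d}])$.
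\end{proof}

\begin{corollary}\label{regular}
$\Xtw_A$ is regular, and is finite and flat over $\Mbar$.
\end{corollary}

\begin{proof}
Since $\Spec(\Z)\to\infty$ is an \'etale cover, Proposition \ref{cusps} shows that $\scr Z$ is regular and that $\scr Z\to\infty$ is representable. A locally noetherian stack is regular at every point of a regular effective Cartier divisor. So $\Xtw_A$ is regular along $\scr Z$, and it is flat over $\Mbar$ there by Proposition \ref{flat}. On the complement $\scr Y_A$, both properties hold by Theorem \ref{classical}(a).

Every geometric point of $\Xtw_A$ lies in $\scr Y_A$ or in $\scr Z$, and each of these is representable over $\Mbar$. Hence $\Xtw_A\to\Mbar$ is representable. It is proper and quasi-finite by Theorems \ref{aov} and \ref{closure}, and therefore finite.
\end{proof}

\begin{proof}[Proof of \ref{comparison}]
Let $\scr X$ be either $\Xtw_A$ or $\scr X_A$. Take an \'etale morphism $\Spec(R)\to\Mbar$ such that $\infty$ is defined by an element $q\in R$. By Corollary \ref{regular} and Theorem \ref{classical}(b), the pullback of $\scr X$ is the spectrum of a finite flat $R$-algebra $R'$ which is normal. Thus $R'$ is the integral closure of $R$ in $R'[1/q]$. In both cases $R'[1/q]$ is the coordinate ring of $\scr Y_A\times_{\Mbar}\Spec(R)$. So the two stacks are the relative spectra of one and the same subalgebra of the pushforward of $\cO_{\scr Y_A}$ to $\Mbar$. This gives the isomorphism and its uniqueness.
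\end{proof}

\begin{remark}
By base change, $\Xtw_A\cong\scr X_A$ over every scheme $S$. Since $\Xtw_A$ is regular, and is flat and of finite type over $\Z$, its base change to $S$ is flat with local complete intersection fibers. This recovers the supplementary assertions of \cite[\S4, \S5]{N1}.
\end{remark}

\begin{thebibliography}{SGA3}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \textit{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AOV]{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \textit{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. \textbf{20} (2011), 399--477; arXiv:0801.3040.

\bibitem[AV]{AV} D.~Abramovich and A.~Vistoli, \textit{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[\v{C}es]{Ces} K.~\v{C}esnavi\v{c}ius, \textit{A modular description of $\scr X_0(n)$}, Algebra Number Theory \textbf{11} (2017), 2001--2089; arXiv:1511.07475.

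\bibitem[Ch]{Ch} A.~Chiodo, \textit{Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier \textbf{58} (2008), 1635--1689.

\bibitem[CF]{CF} A.~Chiodo and G.~Farkas, \textit{Singularities of the moduli space of level curves}, J. Eur. Math. Soc. \textbf{19} (2017), 603--658.

\bibitem[C]{C} B.~Conrad, \textit{Arithmetic moduli of generalized elliptic curves}, J. Inst. Math. Jussieu \textbf{6} (2007), 209--278.

\bibitem[DR]{DR} P.~Deligne and M.~Rapoport, \textit{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, \textit{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton University Press, 1985.

\bibitem[N1]{N1} A.~Niles, \textit{Moduli of elliptic curves via twisted stable maps}, Algebra Number Theory \textbf{7} (2013), 2141--2202; arXiv:1207.7280.

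\bibitem[N2]{N2} A.~Niles, \textit{A construction of generalized elliptic curves from twisted curves}, arXiv:1411.1954.

\bibitem[O]{O} M.~Olsson, \textit{(Log) twisted curves}, Compos. Math. \textbf{143} (2007), 476--494.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \textit{Sch\'emas en groupes II}, Lecture Notes in Math. \textbf{152}, Springer, 1970.

\end{thebibliography}

\end{document}
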